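# A one-page proof of the hitting time formula for Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ottolini and Steinerberger proved that, for fixed $p$, all hitting times of the random walk on $G(n,p)$ are given by an explicit formula up to an error $O((\log n)^{3/2}/\sqrt n)$. We give a one-page proof with error $O(\sqrt{\log n/n})$. We compute the Laplacian of the error and evaluate it where the error is largest and where it is smallest. The only outside input is Hoeffding's inequality. As complements, we show that this error is optimal and extend the formula to all $p\ge(1+\eta)\log n/n$.

## 1. Introduction

Let $G=(V,E)$ be a connected graph on $n$ vertices. Write $N(x)$ for the neighbourhood of $x$, $d_x=|N(x)|$ for its degree, and $c_{xy}=|N(x)\cap N(y)|$ for the codegree of $x$ and $y$. Let $H_{wv}$ be the expected time for the simple random walk started at $w$ to reach $v$, with $H_{vv}=0$. "With high probability" (whp) means with probability tending to $1$ as $n\to\infty$.

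**Theorem 1.** *Fix $0<p<1$. With high probability, $G(n,p)$ is connected and, simultaneously for all vertices $w\ne v$,*

$$
H_{wv}=\frac{2|E|}{d_v}-1+\frac1p\,\mathbf 1_{\{w\not\sim v\}}+O\!\left(\sqrt{\frac{\log n}{n}}\right). \tag{1}
$$

*The implicit constant depends only on $p$.*

### Previous results

Löwe and Torres [8] showed that the hitting time from a stationary starting point is $(1+o(1))n$. I know of three proofs of the much finer formula (1), with different error terms.

- **Ottolini and Steinerberger [10]** discovered the formula and proved it with error $O((\log n)^{3/2}/\sqrt n)$. They derive a mixing estimate from the Füredi–Komlós eigenvalue bound and Mitra's entrywise eigenvector bound. They then bootstrap an a priori bound on $H_{wv}$ through an analysis of the first three steps of the walk.

- **Ottolini [9]** gave a proof without spectral theory, with error $O((\log n)^{5/2}/\sqrt n)$. It couples the walk with a walk on a quotient graph, recouples the two after they separate, and uses an a priori bound on hitting times. It also covers stochastic block models and slowly vanishing $p$.

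- **Granet, Joos and Schrodt [5]** simplified and extended the proof in [10], keeping the spectral inputs, the mixing estimate, an a priori bound and a multi-step expansion. They obtained the error $O(\sqrt{\log n/(np^3)})$ for $\log n/\sqrt n\le p\le 1-\Omega(\log^4 n/n)$, so the error term in Theorem 1 is theirs. For $p\ge n^{-(k-1)/k}\log n$ with $k$ fixed, they obtained the same error for a longer formula involving walk counts, and a smaller error for a formula involving transition probabilities.

### What is new

The main contribution is the proof of Theorem 1, which is contained entirely in Section 2. It gives the theorem of [10] at full strength. It uses no eigenvalues, mixing estimates, couplings or a priori bounds, and it considers only one step of the walk.

Sections 4 and 5 contain two complements that are, to my knowledge, also new. The error in (1) has the optimal order. The same short formula, with the error term of [5], holds for all $(1+\eta)\log n/n\le p\le 1$. Neither complement is needed for Theorem 1.

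## 2. Proof of Theorem 1

Put $s=\sqrt{n\log n}$. We have $d_x\sim\mathrm{Bin}(n-1,p)$ and, for $x\neq y$, $c_{xy}\sim\mathrm{Bin}(n-2,p^2)$. By Hoeffding's inequality, a binomial variable with at most $n$ trials deviates from its mean by more than $2s$ with probability at most $2e^{-2(2s)^2/n}=2n^{-8}$. Hence, with probability at least $1-2n^{-6}$,

$$
d_x=pn+O(s)\quad\text{and}\quad c_{xy}=p^2n+O(s)\qquad\text{for all }x\ne y. \tag{2}
$$

Fix such a graph with $n$ large. It is connected, since all codegrees are positive.

Fix $v$ and set $R=2|E|/d_v-1$. As $2|E|=\sum_x d_x$, (2) gives $R=n+O(s)$. Define

$$
h(x)=H_{xv},\qquad
f(x)=\begin{cases}0,&x=v,\\ R,&x\sim v,\\ R+1/p,&\text{otherwise,}\end{cases}
\qquad g=h-f .
$$

We must show that $g=O(s/n)$. Let $L$ be the graph Laplacian,

$$
L\varphi(x)=\sum_{z\sim x}\bigl(\varphi(x)-\varphi(z)\bigr).
$$

**Step 1: the Laplacian of the error is $O(s)$.** For $x\ne v$, conditioning on the first step gives $h(x)=1+d_x^{-1}\sum_{z\sim x}h(z)$, that is, $Lh(x)=d_x$. The values of $Lh$ sum to zero, because each edge contributes two opposite terms. Therefore

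$$
Lh(v)=d_v-2|E|=-d_vR=Lf(v).
$$

If $x\ne v$ is not adjacent to $v$, then $c_{xv}$ of its neighbours lie in $N(v)$, so $Lf(x)=c_{xv}/p$. If $x\sim v$, its neighbours are $v$, then $c_{xv}$ vertices of $N(v)$, and $d_x-1-c_{xv}$ others, so $Lf(x)=R-(d_x-1-c_{xv})/p$. Subtracting, we get $Lg(v)=0$ and

$$
Lg(x)=\Bigl(d_x-\frac{c_{xv}}p\Bigr)+\mathbf 1_{\{x\sim v\}}\Bigl(\frac{d_x-1}{p}-R\Bigr)\qquad(x\ne v). \tag{3}
$$

Both brackets are $O(s)$ by (2). Thus $Lg=O(s)$ at every vertex.

**Step 2: the maximum principle.** Choose distinct vertices $x$ and $y$ at which $g$ is largest and smallest, respectively. Then

$$
Lg(x)-Lg(y)=\sum_{z\sim x}\bigl(g(x)-g(z)\bigr)+\sum_{z\sim y}\bigl(g(z)-g(y)\bigr)\ \ge\ c_{xy}\bigl(g(x)-g(y)\bigr). \tag{4}
$$

Indeed, all terms are nonnegative, and each common neighbour $z$ contributes $g(x)-g(y)$ in total.

The left side of (4) is $O(s)$, and $c_{xy}\ge p^2n/2$. Hence $\max g-\min g=O(s/n)$. Since $g(v)=0$, it follows that $g=O(s/n)=O(\sqrt{\log n/n})$ everywhere. The event (2) does not depend on $v$, and all constants depend only on $p$. $\qquad\blacksquare$

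## 3. Remarks on the proof

**Why it is short.** The function $h$ has oscillation of order $n$, because $h(v)=0$. To determine $h$ up to $o(1)$ by mixing or coupling, the earlier proofs must control probabilities up to $o(1/n)$. Subtracting $f$ first removes this jump. A one-step overlap of constant proportion is then enough.

It is essential to use the equation at the target $v$, and not only the boundary condition there. The bound $Lg=O(s)$ on $V\setminus\{v\}$ together with $g(v)=0$ would give only $g=O(s)$.

**Origin of the ingredients.** The function $f$ is the answer found in [10]. The identity $Lh(v)=d_v-2|E|$ is the classical mean return time formula, equivalent to [10, Lemma 1]. Its Laplacian form is familiar from the electrical treatment of commute times in [2].

Inequality (4) is a static form of the overlap argument of Markov, Doeblin and Dobrushin [3]. A Dobrushin-type condition also underlies the coupling in [9]. Chakraborty, Luh and Singh [1] likewise extract the leading term $2|E|/d_v$ from the hitting time equation, in their study of band random graphs.

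**A deterministic version.** Let $0<p\le1$ and $1\le\Delta\le p^2n/2$. Suppose that a graph has all degrees within $\Delta$ of $pn$ and all codegrees within $\Delta$ of $p^2n$. Then

$$
\Bigl|\frac{2|E|}{d_v}-n\Bigr|\le \frac{2n\Delta}{d_v}\le\frac{4\Delta}p,
$$

so the two brackets in (3) are at most $2\Delta/p$ and $6\Delta/p$ in absolute value. By (4), the error in (1) is at most $32\Delta/(p^3n)$.

## 4. The error term is optimal

Write

$$
M=\max_{w\ne v}\Bigl|H_{wv}-\frac{2|E|}{d_v}+1-\frac1p\mathbf 1_{\{w\not\sim v\}}\Bigr|.
$$

Ottolini [9] suggested, in the setting of block models, that the factor $n^{-1/2}$ in the error cannot be improved. For $G(n,p)$, identity (3) confirms this and shows that the logarithm is needed too.

**Proposition 2.** *For fixed $0<p<1$ there is $c>0$ such that $M\ge c\sqrt{\log n/n}$ whp.*

*Proof.* Suppose that $G$ is connected and that $x\ne v$ are not adjacent. Then (3) gives

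$$
|d_x-c_{xv}/p|=|Lg(x)|\le 2d_xM. \tag{5}
$$

Fix $x$ and condition on $N(x)$ alone. We may assume $|d_x-pn|\le 3s$, since this holds whp. The $\Theta(n)$ variables $c_{xv}$ with $v\notin N(x)\cup\{x\}$ depend on disjoint sets of edges. They are therefore independent, with law $\mathrm{Bin}(d_x,p)$.

Put $\sigma^2=p(1-p)d_x$. The de Moivre–Laplace local limit theorem [4, Chapter VII] states that

$$
\mathbb P\bigl(\mathrm{Bin}(d_x,p)=k\bigr)=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\,e^{-(k-pd_x)^2/(2\sigma^2)}
\qquad\text{if } |k-pd_x|=o(d_x^{2/3}).
$$

For $k=\lceil pd_x+\frac12\sigma\sqrt{\log n}\,\rceil$, this probability is $\Theta(n^{-5/8})$. So with probability $1-\exp(-\Omega(n^{3/8}))$, one of these codegrees equals $k$. Since $G$ is connected whp, (5) gives whp

$$
M\ge\frac{k-pd_x}{2pd_x}=\Omega\!\left(\sqrt{\frac{\log n}{n}}\right).\qquad\blacksquare
$$

## 5. Sparse graphs

Identity (3) holds in every connected graph. In sparse graphs the codegree in (4) may vanish, so we replace Step 2 by an $\ell^2$ estimate.

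This section uses one spectral result. Let $A$ be the adjacency matrix of $G(n,p)$. By Lei and Rinaldo [7, Theorem 5.2], there is an absolute constant $C$ such that, if $np\ge\log n$, then whp

$$
\|A-\mathbb EA\|_{\mathrm{op}}\le C\sqrt{np}. \tag{6}
$$

**Theorem 3.** *Fix $\eta>0$ and let $(1+\eta)\log n/n\le p\le1$. With high probability, $G(n,p)$ is connected and*

$$
M=O\!\left(\frac1p\sqrt{\frac{\log n}{np}}\right).
$$

*The implicit constant depends only on $\eta$.*

In particular, the error is of smaller order than the correction $1/p$ whenever $np/\log n\to\infty$.

*Proof.* Put $d=np$, $\Delta=\sqrt{d\log n}$ and $K=\Delta/p$. Note that $\sqrt d\le\Delta\le d$ and $\sqrt n\le\sqrt d/p$. We must show that $M=O(K/d)$.

*Typical properties.* For a binomial variable $X$ with mean $\mu\le d$ and for $0<\theta<1$, Chernoff's bounds [6, Theorem 2.1] give

$$
\mathbb P(|X-\mu|\ge3\Delta)\le2e^{-9\Delta^2/(2\mu+2\Delta)}\le 2n^{-9/4},
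\qquad
\mathbb P(X\le\theta\mu)\le e^{-(1-\theta+\theta\log\theta)\mu}.
$$

When $X$ is a degree and $\theta=\theta(\eta)$ is small enough, the second bound is $o(1/n)$. Take $\delta=\theta/2$. Then whp, for all $x\ne y$,

$$
d_x=d+O(\Delta),\qquad d_x\ge\delta d,\qquad c_{xy}=pd+O(\Delta). \tag{7}
$$

Let $J$ be the all-ones matrix. Since $\mathbb EA=p(J-I)$, (6) gives $\|A-pJ\|_{\mathrm{op}}=O(\sqrt d)$ whp. Fix a graph with these properties, with $n$ large. As $L=\operatorname{diag}(d_x)-A$, every $\varphi$ with $\sum_x\varphi(x)=0$ satisfies

$$
\|A\varphi\|_2=O(\sqrt d)\,\|\varphi\|_2,\qquad \|L\varphi\|_2\ge\tfrac12\delta d\,\|\varphi\|_2. \tag{8}
$$

Thus the kernel of $L$ consists of the constants, and $G$ is connected.

*The Laplacian of the error.* Fix $v$ and define $R$ and $g$ as in Section 2. We claim that

$$
\|Lg\|_\infty=O(K),\qquad \|Lg\|_2=O(K\sqrt d). \tag{9}
$$

Recall that $Lg(v)=0$. By (7),

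$$
R+1-n=\frac1{d_v}\sum_x(d_x-d_v)=O(K).
$$

Together with (7), this shows that both brackets in (3) are $O(K)$, which is the first bound in (9).

The second term of (3) is supported on $d_v=O(d)$ vertices, so its $\ell^2$ norm is $O(K\sqrt d)$. The first term equals $(Au)(x)$, where $u=\mathbf 1-p^{-1}\mathbf 1_{N(v)}$. Here $\|u\|_2=O(\sqrt d/p)$ and $\sum_xu(x)=n-d_v/p=O(K)$. Hence

$$
\|Au\|_2\le\|(A-pJ)u\|_2+p\sqrt n\,\Bigl|\sum_xu(x)\Bigr|
=O\bigl(d/p+\Delta\sqrt n\bigr)=O(K\sqrt d).
$$

This proves (9).

*Conclusion.* Let $\varphi=g-\frac1n\sum_xg(x)$, so that $L\varphi=Lg$. By (8) and (9), $\|\varphi\|_2=O(K/\sqrt d)$. Using (8) again, $\|A\varphi\|_\infty\le\|A\varphi\|_2=O(K)$. Therefore

$$
d_x\varphi(x)=Lg(x)+(A\varphi)(x)=O(K)\qquad\text{for every }x.
$$

Since $d_x\ge\delta d$ and $g(v)=0$, we obtain $g(w)=\varphi(w)-\varphi(v)=O(K/d)$, uniformly in $v$ and $w$. $\qquad\blacksquare$
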